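# A short proof of the Klainerman–Rodnianski sharp trace theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bilinear trace, product and sharp trace estimates of Klainerman and Rodnianski on null hypersurfaces with finite curvature flux. The proof rests on one almost-orthogonality lemma for spectral projections. It needs no curvature bounds, no null structure equations, no smallness, and no reduction to Euclidean estimates.

## 1. The theorem and earlier proofs

### Setting

Write the null hypersurface as $\mathcal H=I\times S$, where $I=[0,1]$, $S=\mathbb S^2$, and $L=\partial_t$ is the geodesic generator. The leaves carry smooth metrics $\gamma_t$, with area forms $d\mu_t$, connections $\nabla$ and connection Laplacians $\Delta$. The null second fundamental form is $\chi=\frac12\partial_t\gamma$. A ring marks objects belonging to the unit round metric $\mathring\gamma$.

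A *tensor* is a smooth tensor field tangent to the leaves, and $F\cdot G$ denotes a tensor product followed by any contractions. The projected derivative $\nabla_L$ is $\partial_t$ on scalars. On vectors it is $\nabla_LZ^a=\partial_tZ^a+\chi^a_bZ^b$. It obeys the Leibniz rule, and $\nabla_L\gamma=0$.

Our only hypothesis is that, for some constant $C_0$,
$$
C_0^{-1}\mathring\gamma\le\gamma_t\le C_0\mathring\gamma,\qquad
\|\mathring\nabla\gamma_0\|_{L^2(S)}+\|\chi\|_{L^\infty_xL^2_t}+\|\nabla\chi\|_{L^2(\mathcal H)}\le C_0. \tag{H}
$$
This is weaker than the hypotheses of [KR]: the bounds on $\gamma$ are part of **WS** there, and those on $\chi$ are part of **A1** and **A2**. All the area forms are comparable. We write $\|\cdot\|$ for the $L^2$ norm, on $S$ or on $\mathcal H$ according to the argument.

The geometric Littlewood–Paley operators of [KR] are
$$
P_k=\int_0^\infty 4^km(4^k\tau)e^{\tau\Delta}\,d\tau=p(-4^{-k}\Delta),
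$$
where $p$ is the Laplace transform of a fixed smooth, rapidly decreasing function $m$ with vanishing moments. We use only the following consequence of these properties, together with the normalization:
$$
|p(\lambda)|\lesssim\min(\lambda,\lambda^{-1}),\qquad \sum_{k\in\mathbb Z}p(4^{-k}\lambda)^2=1\qquad(\lambda>0). \tag{1}
$$
The norms are
$$
\|F\|_{\mathcal B^0}=\|F\|_{L^\infty_tL^2_x}+\sum_{k\ge0}\|P_kF\|_{L^\infty_tL^2_x},\qquad
\|F\|_{\mathcal P^0}=\|F\|+\sum_{k\ge0}\|P_kF\|,
$$
$$
\mathcal N_1[F]=\|F\|+\|\nabla F\|+\|\nabla_LF\|.
$$
The norm $B^0_{2,1}$ on the initial leaf is defined like $\mathcal P^0$, with $L^2(S)$ norms. We use the usual equivalent form of these inhomogeneous norms, with $F$ in place of its low-frequency part in the first term. Implicit constants depend only on $C_0$, on $m$ and on the ranks of the tensors.

**Theorem.** *Assume* (H).

**(a)** *If $\nabla_LW=\nabla_LF\cdot G$, then*
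$$\|W\|_{\mathcal B^0}\lesssim\|W(0)\|_{B^0_{2,1}}+\mathcal N_1[F]\,\mathcal N_1[G].$$

**(b)** *If $\nabla_LW=F\cdot G$, then*
$$\|W\|_{\mathcal B^0}\lesssim\|W(0)\|_{B^0_{2,1}}+\|F\|_{\mathcal P^0}\big(\mathcal N_1[G]+\|G\|_{L^\infty_xL^2_t}\big).$$

**(c)** *If $\nabla_LW=F$, then*
$$\|G\cdot W\|_{\mathcal P^0}\lesssim\big(\|W(0)\|_{B^0_{2,1}}+\|F\|_{\mathcal P^0}\big)\big(\mathcal N_1[G]+\|G\|_{L^\infty_xL^2_t}\big).$$

**(d)** *If $\nabla F=\nabla_L\check F+G$, then*
$$\|F\|_{L^\infty_xL^2_t}\lesssim\mathcal N_1[F]+\mathcal N_1[\check F]+\|G\|_{\mathcal P^0}.$$

These are the four main theorems of [KR, §4]: Bilinear-Trace-Transport, Product-Transport I and II, and Sharp-Trace. The scalar theorem of that section is a special case. For tensorial $W$, the version of (a) in [KR] has an additional term $\mathcal N_1[F]\|G\|_{L^\infty_xL^2_t}$.

### Earlier proofs

The original proof uses the geometric Littlewood–Paley theory of [KR2], bounds on the Gauss curvature, and long commutator estimates for the heat flow. Wang [W] showed that part of the argument can be done in coordinates.

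The simplest previous proof that I know is Shao's [S], which is the version used in [AS] and [CG]. It already avoids the Gauss curvature. It has four stages:

1. Use the Codazzi equations to obtain parallel frames whose connection coefficients lie in $L^4_x$ rather than $L^2_x$.
2. Reduce tensors to scalars on $\mathbb R^2$ with these frames, charts and a partition of unity.
3. Prove the Euclidean estimates by Littlewood–Paley decompositions [S, Appendix A].
4. Compare the geometric and coordinate Besov norms [S, Appendix B].

The gain in stage 1 is essential to that approach. As explained in [S, §1.3], the reduction just fails with $L^2_x$ coefficients.

### What is new

The contribution here is the proof, and the fact that (H) alone suffices.

An $L^2_x$ connection coefficient is harmless when it multiplies a bounded tensor. We therefore work with the algebra $H^1\cap L^\infty$. This requires the sharp $L^2\to L^\infty$ Bernstein inequality for tensors, which in [KR, KR2] is available only with curvature-dependent losses. Nash's classical argument [N] gives it with no curvature assumption (Lemma 1).

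Stages 1 and 2 then disappear. A single short duality argument (Lemma 2) gives the norm comparison and all the frequency interactions, with $t$ as a passive Hilbert-space variable. Parts (b) and (c) follow at once. Part (a) needs one further square-function bound (Lemma 3).

The use of parallel transport comes from [S]. Two ideas come from [KR]: integrating by parts toward the lower frequency in (a), and differentiating $\int|F|^2dt$ in (d). I make no claim about the elliptic estimates of [S] or its more general foliations.

## 2. A fixed bundle

Set
$$b(x)=1+|\mathring\nabla\gamma_0|(x)+\|\nabla\chi(\cdot,x)\|_{L^2(I)},\qquad\text{so that}\quad \|b\|\lesssim1 .$$
The Christoffel symbols satisfy $\partial_t\Gamma^c_{ab}=\nabla_a\chi^c_b+\nabla_b\chi^c_a-\nabla^c\chi_{ab}$. Integrating in $t$ gives
$$
|\Gamma_t-\mathring\Gamma|\lesssim b,\qquad\text{and hence}\qquad |d\rho|\lesssim b, \tag{2}
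$$
where $\rho\approx1$ is the ratio of any two of the area forms $d\mu_t$, $d\mathring\mu$.

Identify the tensors at $(t,x)$ with those at $(0,x)$ by $\nabla_L$-parallel transport. This preserves inner products, tensor products and contractions. A tensor on $\mathcal H$ becomes a $t$-dependent section of a fixed Euclidean bundle $E$ over $S$, and **$\nabla_L$ becomes $\partial_t$**. The connection of the leaf at time $t$ becomes a metric connection $\nabla^t$ on $E$.

The $t$-derivative of $\nabla^t_{\partial_a}$ is the commutator $[\nabla_L,\nabla_{\partial_a}]$. On vectors this is multiplication by the matrix $\partial_t\Gamma^c_{ab}-\nabla_a\chi^c_b=O(|\nabla\chi|)$, and on tensors there is one such term for each index. By Cauchy–Schwarz in $t$, for $r,s\in I$,
$$
|(\nabla^r-\nabla^s)u|\lesssim|r-s|^{1/2}\,b\,|u|,\qquad |\gamma_r-\gamma_s|\lesssim|r-s|^{1/2}. \tag{3}
$$

Define
$$\|u\|_X=\|u\|_{L^\infty(S)}+\|\nabla^0u\|.$$
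By (3), replacing $\nabla^0$ with any $\nabla^s$ gives a uniformly equivalent norm. By (2), $\|\rho u\|_X\lesssim\|u\|_X$.

Let $\langle\cdot,\cdot\rangle_s$ be the inner product of $L^2(d\mu_s)$, and put
$$
H_s=1-\Delta_s,\qquad q_s(u,w)=\langle H_su,w\rangle_s=\int_S\big(\gamma_s^{ab}\langle\nabla^s_au,\nabla^s_bw\rangle+\langle u,w\rangle\big)\,d\mu_s .
$$
From (3) we get
$$
q_s(u,u)\lesssim\|u\|_X^2,\qquad |q_r(u,w)-q_s(u,w)|\lesssim|r-s|^{1/2}\|u\|_X\|w\|_X. \tag{4}
$$

For $j\ge0$, let $\Pi^s_j$ be the spectral projection of $H_s$ onto $[4^j,4^{j+1})$, so that $\sum_j\Pi_j^s=1$. On $\mathcal H$ we use both fixed and moving projections:
$$(\Pi_jF)(t)=\Pi_j^0F(t),\qquad(\widetilde\Pi_jF)(t)=\Pi_j^tF(t).$$

We also allow sections of $E\otimes\mathfrak h$, where $\mathfrak h$ is $\mathbb R$ or $L^2(I)$. For fixed $s$, the operators $\nabla^s$ and $\Pi^s_j$ act as the identity on the factor $\mathfrak h$. A tensor $G$ on $\mathcal H$ is a section of $E\otimes L^2(I)$. Since $\|bG\|\lesssim\|b\|\,\|G\|_{L^\infty_xL^2_t}$, estimate (3) gives
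$$
\|G\|_X=\|G\|_{L^\infty_xL^2_t}+\|\nabla^0G\|\lesssim\|G\|_{L^\infty_xL^2_t}+\mathcal N_1[G]. \tag{5}
$$

## 3. Almost orthogonality

**Lemma 1.** *If $u=\Pi_j^su$, then*
$$
\|u\|_X\lesssim2^j\|u\|\qquad\text{and}\qquad|\langle u,w\rangle_s|\lesssim2^{-j}\|u\|\,\|w\|_X\quad\text{for all }w.
$$

*Proof.* The spectral theorem gives $\|\nabla^su\|\lesssim2^j\|u\|$ and $\|\Pi_j^sw\|\lesssim2^{-j}q_s(w,w)^{1/2}$. It therefore suffices to prove $\|u\|_{L^\infty}\lesssim2^j\|u\|$. By expanding in an orthonormal basis of $\mathfrak h$ and summing squares, we may assume $\mathfrak h=\mathbb R$.

For a section $v$, apply the Sobolev embedding $W^{1,1}\subset L^2$ of the round sphere to the scalar $|v|^2$. Since $\nabla^s$ is a metric connection, this gives $\|v\|_{L^4}^2\lesssim\|v\|\,q_s(v,v)^{1/2}$. Combining it with Hölder's inequality $\|v\|^3\le\|v\|_{L^1}\|v\|_{L^4}^2$, we obtain Nash's inequality
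$$\|v\|^4\lesssim\|v\|_{L^1}^2\,q_s(v,v).$$

Now let $v=e^{-\tau H_s}v_0$. Then $(\partial_\tau-\Delta_s)|v|^2=-2|\nabla^s v|^2-2|v|^2\le0$. So the semigroup contracts $L^\infty$, and by duality it contracts $L^1$. Thus $y(\tau)=\langle v,v\rangle_s$ satisfies
$$y'=-2q_s(v,v)\le-c\,y^2/\|v_0\|_{L^1}^2,$$
and hence $y\lesssim\tau^{-1}\|v_0\|_{L^1}^2$. By duality, $\|e^{-\tau H_s}\|_{L^2\to L^\infty}\lesssim\tau^{-1/2}$.

Finally, take $\tau=4^{-j}$ and write $u=e^{-\tau H_s}(e^{\tau H_s}u)$, where $\|e^{\tau H_s}u\|\lesssim\|u\|$. ∎

By duality we also have $\|\Pi_j^sw\|\lesssim2^j\|w\|_{L^1}$.

Let $B:\mathfrak h_1\times\mathfrak h_2\to\mathfrak h_3$ be a bounded bilinear map. A typical example is $B(f,g)=\int_0^1fg\,dt$. Extend $B$ to tensors, at each point of $S$, by
$$B(e\otimes f,\;e'\otimes g)=(e\cdot e')\otimes B(f,g).$$

**Lemma 2.** *If $u=\Pi_j^su$, then for all $r\in I$ and $k\ge0$,*
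$$
\|\Pi_k^rB(u,g)\|\lesssim2^{-|j-k|}\,\|B\|\,\|u\|\,\|g\|_X .
$$

*Proof.* Normalize $\|B\|=1$. The pointwise bound $|B(u,g)|\lesssim|u||g|$ and the Leibniz rule give $\|B(u,g)\|_X\lesssim\|u\|_X\|g\|_X$. The same argument applies to the transpose $B^*$, defined pointwise by $\langle v,B(u,g)\rangle=\langle u,B^*(v,g)\rangle$.

Put $v=\Pi_k^rB(u,g)$ and $\rho=d\mu_r/d\mu_s$. Then
$$
\langle v,v\rangle_r=\langle v,B(u,g)\rangle_r=\langle u,\rho B^*(v,g)\rangle_s .
$$
By Lemma 1, the middle expression is
$$\lesssim2^{-k}\|v\|\|u\|_X\|g\|_X\lesssim2^{j-k}\|v\|\|u\|\|g\|_X,$$
and the last expression is
$$\lesssim2^{-j}\|u\|\|v\|_X\|g\|_X\lesssim2^{k-j}\|v\|\|u\|\|g\|_X.$$
Take the smaller of the two bounds. ∎

Taking $g=1$ and summing over $j$, we obtain for every section $u$
$$
\|\Pi_k^ru\|\lesssim\sum_j2^{-|j-k|}\|\Pi_j^su\|. \tag{6}
$$
For scalars, the proofs of both lemmas apply unchanged when $\gamma_r$ or $\gamma_s$ is replaced by $\mathring\gamma$. So (6) also holds with the round projections $\mathring\Pi_k$ on the left.

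We can now rewrite the Besov norms. On each leaf, (1) and the spectral theorem give, for a large fixed $N$,
$$
\|P_ku\|\lesssim\sum_j4^{-|j-k|}\|\Pi_j^tu\|\quad(k\ge0),\qquad
\|\Pi_j^tu\|\lesssim\sum_{|k-j|\le N}\|P_ku\|\quad(j>N).
$$
The second bound holds because, for $\lambda\approx4^j$, the terms with $|k-j|>N$ contribute at most $1/2$ to the sum in (1). For $j\le N$ we simply use $\|\Pi_j^tu\|\lesssim\|u\|$.

Thus the Besov norms may be computed with the projections $\widetilde\Pi_j$. By (6), applied in both directions between times $0$ and $t$, they may equally be computed with the fixed projections:
$$
\|F\|_{\mathcal B^0}\approx\sum_j\|\Pi_jF\|_{L^\infty_tL^2_x},\qquad
\|F\|_{\mathcal P^0}\approx\sum_j\|\Pi_jF\|,\qquad
\|u\|_{B^0_{2,1}}\approx\sum_j\|\Pi_ju\|. \tag{7}
$$
In particular, the $t$-independent section $W(0)$ has $\mathcal B^0$ norm comparable to $\|W(0)\|_{B^0_{2,1}}$. We may therefore assume $W(0)=0$ in (a) and (b).

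## 4. Proof of (b) and (c)

For (b), fix $t$ and apply Lemma 2 with $r=s=0$ to the form $B(f,g)=\int_0^tfg$. Its norm on $L^2(I)\times L^2(I)$ is at most $1$, so
$$
\sup_t\|\Pi_kW(t)\|\lesssim\sum_j2^{-|j-k|}\|\Pi_jF\|\,\|G\|_X .
$$
Sum over $k$ and use (5) and (7).

For (c), write $W=W(0)+\int_0^tF$. Apply Lemma 2 to the maps
$$(c,g)\mapsto cg,\qquad\qquad(f,g)\mapsto\Big(t\mapsto g(t)\int_0^tf\Big).$$
They send $\mathbb R\times L^2(I)$ and $L^2(I)\times L^2(I)$, respectively, into $L^2(I)$ with norm at most $1$. Hence
$$
\|\Pi_k(G\cdot W)\|\lesssim\sum_j2^{-|j-k|}\big(\|\Pi_jW(0)\|+\|\Pi_jF\|\big)\|G\|_X .
$$
Again sum over $k$ and use (5) and (7). ∎

## 5. Proof of (a)

We expand in a cosine series in $t$. In $L^2(I)$, let $Q_0$ be the orthogonal projection onto the constants. For $n\ge1$, let $Q_n$ be the orthogonal projection onto the span of the functions $\cos\pi\nu t$ with $2^{n-1}\le\nu<2^n$. Put
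$$
F_{nj}=Q_n\Pi_jF,\qquad\alpha_j(F)=\sum_{n\ge0}2^{(n+j)/2}\|F_{nj}\|.
$$

The next lemma says that $\mathcal N_1$ controls half a derivative in $t$ together with half a derivative in $x$.

**Lemma 3.** $\displaystyle\sum_j\alpha_j(F)^2\lesssim\mathcal N_1[F]^2.$

*Proof.* We first sharpen (6) for nearby times. We claim that if $u=\Pi_i^su$ and $i<k$, then
$$
\|\Pi_k^ru\|\lesssim\big(4^{i-k}+|r-s|^{1/2}2^{i-k}\big)\|u\|. \tag{8}
$$
Indeed, let $v=\Pi_k^ru$ and $w=H_r^{-1}v$. Then $\|w\|\lesssim4^{-k}\|v\|$, and $\|w\|_X\lesssim2^{-k}\|v\|$ by Lemma 1. Using (4),
$$
\langle v,v\rangle_r=q_r(u,w)=\langle H_su,w\rangle_s+O\big(|r-s|^{1/2}\|u\|_X\|w\|_X\big).
$$
Since $\|H_su\|\lesssim4^i\|u\|$ and $\|u\|_X\lesssim2^i\|u\|$, this proves (8).

Now normalize $\mathcal N_1[F]=1$. Extend $F(t)$ and $\Pi_j^t$ to even, $2$-periodic functions of $t$, and take time norms over one period. Estimates (6) and (8) remain valid. Set
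$$
a_i=2^i\|\widetilde\Pi_iF\|+\|\widetilde\Pi_i\partial_tF\|,\qquad c_k=\sum_i2^{-|i-k|}a_i .
$$
The spectral theorem on each leaf gives $\|a\|_{\ell^2}\lesssim1$, and hence $\|c\|_{\ell^2}\lesssim1$.

Let $h\ge0$, and take $r=t$ and $s=t+h$. Estimate (6) gives
$$
\|\widetilde\Pi_k[\partial_tF(\cdot+h)]\|\lesssim c_k .
$$
Estimate (8) for $i<k$, together with the trivial bound for $i\ge k$, gives
$$
\|\widetilde\Pi_k[F(\cdot+h)]\|\lesssim\sum_{i\ge k}2^{-i}a_i+\sum_{i<k}\big(4^{i-k}+h^{1/2}2^{i-k}\big)2^{-i}a_i\lesssim2^{-k}\big(c_k+\sqrt{hk}\big).
$$

Define $D_0=F$, and for $n\ge1$ define
$$D_n=F(\cdot+2^{-n})-F=\int_0^{2^{-n}}\partial_tF(\cdot+h)\,dh .$$
The two preceding bounds imply
$$
\|\widetilde\Pi_kD_n\|\lesssim
\begin{cases}2^{-n}c_k,&n>k,\\[2pt] 2^{-k}\big(c_k+2^{-n/2}\sqrt k\big),&n\le k.\end{cases}
$$
Therefore
$$
d_k:=\sum_n2^{(n+k)/2}\|\widetilde\Pi_kD_n\|\lesssim c_k+(k+1)^{3/2}2^{-k/2},\qquad\text{so}\quad\|d\|_{\ell^2}\lesssim1 .
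$$

Finally, $|\exp(\mathrm i\pi\nu2^{-n})-1|\ge1$ when $2^{n-1}\le|\nu|<2^n$. Parseval's identity in $t$, followed by (6), gives
$$
\|F_{nj}\|\lesssim\|\Pi_jD_n\|\lesssim\sum_k2^{-|j-k|}\|\widetilde\Pi_kD_n\|.
$$
Hence $\alpha_j(F)\lesssim\sum_k2^{-|j-k|/2}d_k$, which is bounded in $\ell^2$. ∎

To prove (a), note that
$$\|(Q_nf)'\|_{L^2(I)}\lesssim2^n\|f\|_{L^2(I)},\qquad\|Q_nf\|_{L^\infty(I)}\lesssim2^{n/2}\|f\|_{L^2(I)}.$$
It follows that the form
$$B(f,g)=\int_0^t(Q_nf)'\,Q_{n'}g$$
has norm $\lesssim2^{(n+n')/2}$, uniformly in $t$. For $n\le n'$ this is Cauchy–Schwarz. For $n>n'$, integrate by parts: the new integral contributes $2^{n'}$ and the boundary terms contribute $2^{(n+n')/2}$.

Apply Lemma 2 to this form and the pair $F_{ni}$, $G_{n'j}$. Place the factor with the lower spatial frequency in $X$, exchanging the arguments of $B$ if necessary, and bound its $X$ norm by Lemma 1. Taking the supremum over $t$ and then summing over the output frequency gives
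$$
\Big\|\int_0^t\partial_tF_{ni}\cdot G_{n'j}\Big\|_{\mathcal B^0}\lesssim2^{(n+n')/2}\,2^{\min(i,j)}\,\|F_{ni}\|\,\|G_{n'j}\| .
$$
Since $\min(i,j)=\frac12(i+j)-\frac12|i-j|$, summing over all four indices and using Lemma 3 gives
$$
\Big\|\int_0^t\partial_tF\cdot G\Big\|_{\mathcal B^0}\lesssim\sum_{i,j}2^{-|i-j|/2}\alpha_i(F)\,\alpha_j(G)\lesssim\mathcal N_1[F]\,\mathcal N_1[G].
$$
To justify the termwise summation, note that the expansions of $F$ and $G$ converge in $H^1(I;L^2(S))$. The integrals therefore converge in $L^\infty_tL^1_x$, and each $\Pi_k$ is bounded from $L^1$ to $L^2$. ∎

## 6. Proof of (d)

Let $Z_1,Z_2,Z_3$ be the standard rotation fields of the round sphere. They commute with $\mathring\Pi_k$ and satisfy $\sum_i|Z_if|^2=|\mathring\nabla f|^2$. For a scalar $f$ and $k\ge1$, Lemma 1 gives
$$
\|\mathring\Pi_kf\|_{L^\infty}\lesssim2^k\|\mathring\Pi_kf\|\lesssim\|\mathring\nabla\mathring\Pi_kf\|\lesssim\sum_i\|\mathring\Pi_kZ_if\| .
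$$
Also $\|\mathring\Pi_0f\|_{L^\infty}\lesssim\|f\|_{L^1}$. Summing over $k$ and using (6) and (7), we obtain
$$
\|f\|_{L^\infty}\lesssim\|f\|_{L^1}+\sum_i\|Z_if\|_{B^0_{2,1}}. \tag{9}
$$

Take $f(x)=\int_0^1|F(t,x)|^2dt$, and let $M=\|F\|_{L^\infty_xL^2_t}$, which is finite because $F$ is smooth. Extend $Z=Z_i$ to $\mathcal H$ so that $[L,Z]=0$. Then, with all indices contracted,
$$
Zf=2\int_0^1\nabla F\cdot(Z\otimes F)\,dt=2\int_0^1(\nabla_L\check F+G)\cdot(Z\otimes F)\,dt . \tag{10}
$$

We have $|Z|\lesssim1$ and $|\nabla_LZ|\lesssim|\chi|$, and (2) gives $|\nabla Z|\lesssim b$. Moreover $\|bF\|\lesssim M$. Since $\sup_t|F|\le\int_0^1(|F|+|\nabla_LF|)\,dt$, we also have
$$\|\chi\otimes F\|\lesssim\|\chi\|_{L^\infty_xL^2_t}\|F\|_{L^2_xL^\infty_t}\lesssim\mathcal N_1[F].$$
Consequently
$$
\mathcal N_1[Z\otimes F]+\|Z\otimes F\|_{L^\infty_xL^2_t}\lesssim\mathcal N_1[F]+M .
$$

Apply (a) and (b) to the two terms of (10), and evaluate at $t=1$ using (7). Then (9) yields
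$$
M^2=\|f\|_{L^\infty}\lesssim\|F\|^2+\big(\mathcal N_1[\check F]+\|G\|_{\mathcal P^0}\big)\big(\mathcal N_1[F]+M\big).
$$
Young's inequality absorbs $M$ into the left side. This proves (d) and completes the proof of the theorem. ∎
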